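\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{existence}}
\newtheorem*{thmC}{Corollary \ref{all}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\cw}{\mathrm{cw}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Wb}{W_{\mathrm{bas}}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{A Cartan model for proper Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
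\maketitle

\begin{abstract}
Arias Abad and Crainic expressed the first page of Bott's spectral sequence for a Lie groupoid $G$ in terms of the coadjoint representation up to homotopy. We show that, for every proper Lie groupoid, the whole spectral sequence and the real cohomology algebra of $BG$ are computed by a subalgebra of the Weil algebra of its Lie algebroid. The groupoid need not be regular, and it need not admit a Cartan connection. The subalgebra is attached to a connection. We determine exactly which connections reproduce the spectral sequence, and we prove that they exist over an open set meeting all orbits.
\end{abstract}

\tableofcontents

\section{Introduction}

For a compact Lie group acting on a manifold, Cartan's model \cite{Car} computes equivariant cohomology in terms of the Lie algebra. The aim of this paper is to construct such a model for an arbitrary proper Lie groupoid. All cohomology is taken with real coefficients.

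\medskip
{\bf Bott's formula:} Let $G$ be a Lie groupoid over $M$, with Lie algebroid $A$ and adjoint complex $\Ad=(A\stackrel{\rho}{\to}TM)$. The cohomology of $BG$ is that of the Bott-Shulman-Stasheff double complex $\Omega^q(G_p)$. Extending work of Bott \cite{Bott}, Getzler \cite{Get} and Behrend \cite{Beh}, Arias Abad and Crainic \cite{AC} proved that
\begin{equation}\label{ACformula}
E_1^{pq}:=H^p(\Omega^q(G_\bullet))\cong H^{p-q}_{\mathrm{diff}}(G;\mathcal S^q\Ad^*),
\end{equation}
and that $E_1^{pq}=0$ for $p>q$ if $G$ is proper. This is the first page of a spectral sequence converging to $H(BG)$. For compact group actions much more is true. The right hand side can be computed from invariant sections alone, and these sections carry a differential which yields all later pages and the algebra $H(BG)$. The difficulty in extending this to proper groupoids is that $G$ acts on $\Ad$ only up to homotopy.

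\medskip
{\bf Infinitesimal models:} The problem of finding a basic subcomplex of the Weil algebra $W(A)$ which computes $H(BG)$ goes back to the introduction of \cite{ACW}. For proper \emph{regular} groupoids, Kraasch-Tarnowsky \cite{KT} uses the multiplicative Ehresmann connections of \cite{FM} to describe the complex $(E_1,d_1)$, called there the isotropy Cartan model; see Example \ref{gerbe} for its relation to $H(BG)$. For groupoids with a \emph{Cartan connection}, Accornero, de Melo and Struchiner \cite{AMS} define a basic subcomplex of $W(A)$ and a Chern-Weil map. They do not claim that it computes $H(BG)$, and they record the general problem as open. There are proper groupoids which satisfy neither hypothesis, even up to Morita equivalence (Example \ref{neither}).

\medskip
{\bf Cartan pairs:} We work with an Ehresmann connection $\sigma$ on $G$ which is multiplicative modulo a family of subspaces $C_x\subset A_x$, whose dimension is allowed to jump. We call $(\sigma,C)$ a Cartan pair. Every connection gives one, with $C$ spanned by its basic curvature. A Cartan pair determines a differential graded subalgebra $\Wb\subset W(A)$, a subcomplex $\Gamma(S^q\Ad^*)_{\mathrm{inv}}$ of invariant sections, and a Chern-Weil homomorphism $\cw$ from $\Wb$ to the simplicial de Rham algebra $\cA(G_\bullet)$. We call the pair \emph{tame} if the smooth sections of $A^*$ which annihilate $C$ separate the points of every isotropy Lie algebra.

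\medskip
{\bf Main results:} The first theorem says which pairs give a model.

\begin{thmA}
For a Cartan pair on a proper Lie groupoid, $\cw:\Wb\to\cA(G_\bullet)$ is a filtered quasi-isomorphism if and only if the pair is tame. In that case the spectral sequence of $\Wb$ is Bott's from $E_1$ on, $H(\Wb)\cong H(BG)$ as algebras, and
\[ H^p(\Omega^q(G_\bullet))\cong H^{p-q}\big(\Gamma(S^q\Ad^*)_{\mathrm{inv}}\big). \]
\end{thmA}

The last formula is (\ref{ACformula}) with no groupoid cochains and no higher homotopies. The second theorem provides tame pairs. They are of a special kind, called \emph{nested}, for which the associated graded algebra of $\Wb$ is exactly $\Gamma(S\Ad^*)_{\mathrm{inv}}$, as in Cartan's case.

\begin{thmB}
For every proper Lie groupoid $G$ there is an open set $M'\subset M$, meeting all orbits, such that $G|_{M'}$ has a nested Cartan pair. If the source map is proper, one can take $M'=M$.
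\end{thmB}

The passage to $M'$ does not change the homotopy type of $BG$, and it cannot always be avoided (Example \ref{shrink}). The model nevertheless extends over all of $M$.

\begin{thmC}
For every proper Lie groupoid $G$, the Weil algebra $W(A)$ contains a differential graded subalgebra which is joined to $\cA(G_\bullet)$ by filtered quasi-isomorphisms of commutative algebras.
\end{thmC}

We also identify $E_2$ with sheaf cohomology of the orbit space (Theorem \ref{Etwo}). Unlike (\ref{ACformula}), these results concern proper groupoids only. Properness plays the role of compactness in Cartan's theorem: for the group $\R$ one has $\Wb=\R[u]$, while $B\R$ is contractible.

\section{Preliminaries}

\subsection{Proper groupoids}

Manifolds are Hausdorff and second countable. We write $s,t$ for the source and target, $A=\ker(ds)|_M$, $K_x$ for the isotropy group at $x$, $\fg_x=\ker\rho_x$ for its Lie algebra, and $X=M/G$. Open subsets of $X$ are identified with saturated open subsets of $M$. A \emph{transversal} is a submanifold transverse to the orbits; its saturation is open. We use the following standard facts about a proper groupoid $G$; see \cite{CM,CS,PPT}.

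\begin{enumerate}
\item[(P1)] $X$ is locally compact, Hausdorff and second countable, and the sheaf $C^\infty_X$ of smooth invariant functions has partitions of unity. Hence taking sections over an open set is an exact functor on sheaves of $C^\infty_X$-modules.
\item[(P2)] There is a left invariant family of compactly supported probability measures $dg$ on the fibers of $t$, integration against which preserves smoothness. In particular, representations have invariant metrics.
\item[(P3)] (Linearization.) Through each $x$ passes a transversal $V$, called a \emph{slice}, with $G|_V\cong K_x\ltimes V$, where $V$ is an open ball centered at $x=0$ in an orthogonal representation of the compact group $K_x$. The saturations of smaller balls form a basis of neighborhoods of $[x]\in X$.
\end{enumerate}

We fix a closed set $Z\subset M$ such that $Z\to X$ is proper and surjective. To obtain one, take the union of a family of compact sets whose images form a locally finite cover of $X$. If $s$ is proper, then so is $M\to X$, and we take $Z=M$.

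\subsection{Classifying spaces and filtrations}

Our complexes carry an increasing filtration by \emph{weight} $p\geq0$. Elements of degree $n$ have weight at most $n$, and $d$ raises the weight by at most one. Let $\gr^{p,q}$ be the quotient of weight $p$ in degree $p+q$, and $\partial:\gr^{p,q}\to\gr^{p+1,q}$ the induced differential. Filtering by $q$ gives a convergent spectral sequence with $E_1^{pq}=H^p(\gr^{\bullet,q})$. A \emph{filtered quasi-isomorphism} is a filtered chain map which is an isomorphism on $E_1$, and hence on all later pages and on cohomology. A \emph{filtered homotopy} is a chain homotopy which lowers the weight; it induces a homotopy on $\gr$.

On $\Omega^q(G_p)$ the weight is $p$. If $V$ is a transversal with saturation $U$, then
\begin{equation}\label{morita}
\Omega((G|_U)_\bullet)\to\Omega((G|_V)_\bullet)\quad\text{is a filtered quasi-isomorphism,}
\end{equation}
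by the Morita invariance of $H^p(\Omega^q(G_\bullet))$ \cite{Beh2}.

For a simplicial manifold $N_\bullet$, let $\cA(N_\bullet)$ be the commutative algebra of sequences of forms on $\Delta^n\times N_n$, $n\geq 0$, compatible with the face maps. The weight is the degree in the differentials $dt_i$ of the barycentric coordinates, and $\partial=d_\Delta$ is the de Rham differential along the simplices. By Dupont's theorem \cite{Du}, integration over simplices is a map of double complexes, and $\cA^{\bullet,q}(N_\bullet)\to\Omega^q(N_\bullet)$ is a homotopy equivalence for every $q$, with natural inverse and natural homotopies. Moreover $H(\cA(G_\bullet))\cong H(BG)$ as algebras. We may therefore use $\cA(G_\bullet)$ in place of $\Omega(G_\bullet)$.

\subsection{Connections and basic curvature}

We follow \cite[\S2.4]{AC}, writing products and inverses in the groupoid $TG$ as $\xi\cdot\zeta$ and $\xi^{-1}$. A connection on $G$ is a form $\omega\in\Omega^1(G;t^*A)$ which vanishes on $TM$ and satisfies $\omega(\alpha\cdot0_g)=\alpha$ for $\alpha\in A_{t(g)}$. Equivalently, it is the splitting $\sigma$ of $ds$ with image $\ker\omega$. The quasi-actions on $TM$ and $A$ and the basic curvature are
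\[ \lambda_gv=dt(\sigma_gv),\qquad \lambda_g\alpha=-\omega(0_g\cdot\alpha^{-1}),\qquad R(g,h)v=\omega(\sigma_g\lambda_hv\cdot\sigma_hv). \]
Units act as the identity. For composable $\xi\in T_gG$ and $\zeta\in T_hG$,
\begin{align}
dt(\xi)&=\lambda_g\,ds(\xi)+\rho\,\omega(\xi),\label{dt}\\
\omega(\xi\cdot\zeta)&=\omega(\xi)+\lambda_g\omega(\zeta)+R(g,h)\,ds(\zeta).\label{mult}
\end{align}
The first identity is immediate. For the second, write $\zeta=\sigma_hv+\beta\cdot0_h$. Then $\xi=\sigma_g\lambda_hv+0_g\cdot\beta^{-1}+\alpha\cdot0_g$ with $\alpha=\omega(\xi)+\lambda_g\beta$, and linearity of the product gives $\xi\cdot\zeta=\sigma_g\lambda_hv\cdot\sigma_hv+\alpha\cdot0_{gh}$. These two identities and associativity give the structure equations of the adjoint representation:
\begin{equation}\label{structure}
\begin{gathered}
\rho\lambda_g=\lambda_g\rho,\qquad \lambda_g\lambda_h-\lambda_{gh}=R(g,h)\rho\ \text{ on }A,\\
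\lambda_gR(h,k)=R(gh,k)-R(g,hk)+R(g,h)\lambda_k.
\end{gathered}
\end{equation}

\subsection{The Weil algebra}

For a vector bundle $E\to N$, let $W(E)$ be the de Rham algebra of the graded manifold $E[1]$. In a local frame $\theta^j$ of $E^*$,
\[ W(E)=\Omega(N)\otimes\Lambda(\theta^j)\otimes S(u^j),\qquad \deg\theta^j=1,\quad u^j=d\theta^j. \]
For $E=A$ this is the Weil algebra of \cite{ACW} with its total differential, since that algebra is locally freely generated over $C^\infty(M)$ by the $\theta^j$ and the total differentials of the coordinates and of the $\theta^j$. The weight is the degree in the $u^j$. As a filtration it is independent of the frame, and
\[ \gr\,W(E)=\Gamma\big(\Lambda(TN\oplus E)^*\otimes SE^*\big). \]
The class of $w$ in $\gr\,W(E)$ will be called its \emph{symbol}.

We regard elements of $W(E)$ as universal expressions in a gauge field, a point of view taken from \cite{FH,KS}. A \emph{field} on a manifold $P$ is a vector bundle map $a:TP\to E$. Its base map is denoted $f:P\to N$. A field induces a map of differential algebras $a^*:W(E)\to\Omega(P)$, which extends $f^*$ and sends $\theta^j$ to the component $a^j$. If $\phi\in\gr\,W(E)$ and $e\in\Gamma(f^*E)$, we write $\phi(a,e)\in\Omega(P)$ for the result of inserting $(df,a)$ in the exterior variables and $e$ in the polynomial variables. These values determine $\phi$, since $(df,a)$ and $e$ can be prescribed at a point.

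\begin{lemma}\label{detect}
Let $w$ have weight at most $p$, with symbol $\phi$ in weight $p$. Then $p!\,\phi(a,e)$ is the coefficient of $dx_1dy_1\cdots dx_pdy_p$ in $(a+e\sum_i x_i\,dy_i)^*w$, along $P\times 0\subset P\times\R^{2p}$. In particular, if $a^*w=0$ for all fields $a$, then $w=0$.
\end{lemma}

\begin{proof}
Along $P\times0$ the pull-back sends $\theta^j$ to $a^j$ and $u^j$ to $da^j+e^j\sum dx_i\,dy_i$.
\end{proof}

An \emph{affine substitution} from $E\to N$ to $E'\to N'$ is an operation on fields of the form $\Phi(a)=\ell a+b\,df$, where $\ell:E\to E'$ and $b:TN\to E'$ are bundle maps over the same map $N\to N'$. Substituting in the generators gives a filtered map of differential algebras $\Phi^*:W(E')\to W(E)$, with
\[ a^*\Phi^*w=\Phi(a)^*w,\qquad (\Phi^*\phi)(a,e)=\phi(\Phi(a),\ell e). \]

\section{Cartan pairs}

\subsection{The basic subalgebra}

In this subsection and the next, $G$ is any Lie groupoid.

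\begin{definition}
A Cartan pair on $G$ consists of a connection $\sigma$ and linear subspaces $C_x\subset A_x$, $x\in M$, such that:
\begin{enumerate}
\item every element of $C$ extends to a smooth local section of $A$ with values in $C$;
\item $\lambda_gC_{s(g)}\subset C_{t(g)}$ for all $g$, and $R$ takes values in $C$.
\end{enumerate}
The pair is tame if, for all $x$, every element of $\fg_x^*$ is the restriction of a smooth section of $A^*$ which annihilates $C$.

The pair is nested if every orbit has a saturated neighborhood $U$ with $\lambda$-invariant vector subbundles $C^1\subset\dots\subset C^n\subset A|_U$ such that $R$ takes values in $C^1$ over $U$, $\rho$ is injective on $C^n$, and each $C_y$, $y\in U$, is one of the $C^\nu_y$.
\end{definition}

A nested pair is tame: use sections annihilating $C^n$ and supported in $U$. For any connection, the span of the values of $R$ defines a Cartan pair, by (\ref{structure}) and because $t:G_2\to M$ is a submersion.

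Fix a Cartan pair, and write $\equiv$ for pointwise congruence modulo $C$. For fields, this includes equality of the base maps. Given a field $a:TP\to A$ and a map $g:P\to G$ with $s\circ g=f$, put
\[ g\cdot a=\lambda_ga+g^*\omega,\qquad \tau(a)=df-\rho a. \]
The \emph{gauge transform} $g\cdot a$ is a field over $t\circ g$. It is affine in $a$ and respects $\equiv$. By (\ref{dt})--(\ref{structure}),
\begin{equation}\label{gauge}
1\cdot a=a,\qquad (gh)\cdot a-g\cdot(h\cdot a)=R(g,h)\tau(a)\equiv0,\qquad \tau(g\cdot a)=\lambda_g\tau(a).
\end{equation}

\begin{definition}
An element $w\in W(A)$ is basic if $a'^*w=a^*w$ whenever $a'\equiv g\cdot a$, on any manifold $P$. An element $\phi\in\gr\,W(A)$ is invariant if $\phi(a',e')=\phi(a,e)$ whenever $a'\equiv g\cdot a$ and $e'\equiv\lambda_ge$. We denote these two spaces by $\Wb$ and $\Inv$.
\end{definition}

Clearly $\Wb$ is a differential graded subalgebra. To describe $\Inv$, embed
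\[ \Gamma(\Lambda^{q-p}T^*M\otimes S^pA^*)=\Gamma(S^q\Ad^*)^{p-q} \]
in $\gr^{p,q}W(A)$ by $\phi(a,e)=\phi(e)\circ\tau(a)$. The symbol of $d\tau$ is $-\rho u$. Hence this is a subcomplex, with the Koszul differential $(\partial\phi)(e)=-\iota_{\rho e}\phi(e)$ of $S^q\Ad^*$.

\begin{lemma}\label{symbol}
$\Inv^{\bullet,q}$ is the subcomplex $\Gamma(S^q\Ad^*)_{\mathrm{inv}}$ of sections which lie at each $x$ in $\Lambda(T_xM/\rho C_x)^*\otimes S(A_x/C_x)^*$ and satisfy $\lambda_g^*\phi_{t(g)}=\phi_{s(g)}$ for all $g$. Moreover $\gr\,\Wb\subset\Inv$.
\end{lemma}

\begin{proof}
Such sections form a subcomplex since $\rho\lambda=\lambda\rho$, and they are invariant by (\ref{gauge}). Conversely, let $\phi$ be invariant. Given $a$ and $z\in P$, choose $g$ near $z$ with $g(z)$ a unit and $dg_z=df_z-a_z\in TM\oplus A$. At $z$ the field $g\cdot a$ vanishes, and its base map has differential $\tau(a)$. So $\phi(a,e)$ depends only on $\tau(a)$ and $e$. The other conditions follow by letting $g(z)$ be arbitrary and by extending elements of $C$ to local sections.

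For the last assertion, apply Lemma \ref{detect} to $a'+e'\sum x_i\,dy_i\equiv g\cdot(a+e\sum x_i\,dy_i)$.
\end{proof}

\begin{example}\label{action} {\bf (Group actions)}
On $K\ltimes V$ take $\omega=dk\,k^{-1}$ and $C=0$. We write the gauge action as $k\star\alpha=\Ad_k\alpha+dk\,k^{-1}$ in this case. Here $\Inv=\Omega_K(V):=(S\fk^*\otimes\Omega(V))^K$. Both $\tau(\alpha)$ and $F(\alpha)=d\alpha-\frac12[\alpha,\alpha]$ transform linearly, so every $\phi\in\Omega_K(V)$ is the symbol of the basic element $\phi(F)\circ\tau$. Thus $\gr\,\Wb=\Omega_K(V)$, and $\phi\mapsto\phi(F)\circ\tau$ is the usual isomorphism from the Cartan model $(\Omega_K(V),d+\partial)$ to the Weil model \cite{GS}.
\end{example}

\begin{example} {\bf (The two extreme cases)}
A Cartan connection is one with $R=0$. It gives a nested pair with $C=0$; this is the setting of \cite{AMS}. If $G$ is regular, let $\mathcal H\subset TG$ be a multiplicative complement to $\ker ds\cap\ker dt$, as in \cite{FM}. A connection with values in $\mathcal H$ and $C=\mathcal H\cap A$ form a nested pair, and $\Inv=\Gamma(\Lambda(TM/\rho A)^*\otimes S(\ker\rho)^*)^G$. This is the space used in \cite{KT}.
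\end{example}

If $V$ is a transversal, we define basic elements of $W(A|_V)$ and invariant elements of $\gr\,W(A|_V)$ in the same way, using fields whose base maps take values in $V$.

\begin{lemma}\label{restrict}
Let $U$ be the saturation of $V$. Restriction from $U$ to $V$ is a filtered isomorphism on basic elements, and an isomorphism on invariant elements.
\end{lemma}

\begin{proof}
The map $s:t^{-1}(V)\to U$ is a surjective submersion. A local section $\gamma$ over $O\subset U$ defines an affine substitution $\Phi_\gamma(a)=(\gamma\circ f)\cdot a$ from $A|_O$ to $A|_V$. If $a'\equiv g\cdot a$, then (\ref{gauge}) gives $\Phi_{\gamma'}(a')\equiv(\gamma'g\gamma^{-1})\cdot\Phi_\gamma(a)$ wherever both sides are defined.

Let $w$ be basic over $V$. Taking $g=1$ and using Lemma \ref{detect}, we see that the $\Phi_\gamma^*w$ agree on overlaps. Taking $g$ arbitrary, we see that the resulting element over $U$ is basic. This construction is filtered, and it is inverse to restriction because $\Phi_\gamma(a)$ is a gauge transform of $a$. The same argument applies to invariant elements.
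\end{proof}

\subsection{The Chern-Weil map}

On $\Delta^n\times G_n$ consider the field
\begin{equation}\label{universal}
a_n=\sum_{i=0}^n t_i\,(g_1\cdots g_i)\cdot0=\sum_{i=1}^n t_i\,(g_1\cdots g_i)^*\omega.
\end{equation}
Its base map is the vertex $x_0=t(g_1)$, and the $i$-th zero field is taken over the vertex $x_i$, where $x_i=s(g_i)$ for $i>0$. The restriction of $a_n$ to the face $t_i=0$ is $d_i^*a_{n-1}$ if $i>0$. If $i=0$, it is congruent to $g_1\cdot d_0^*a_{n-1}$, by (\ref{gauge}) and $\sum t_i=1$. We therefore obtain a map of differential graded algebras
\[ \cw:\Wb\to\cA(G_\bullet),\qquad \cw(w)=(a_n^*w)_{n\geq0}. \]
It is filtered, because the $dt_i$ appear only through $da_n$, and do so linearly.

\subsection{The existence theorem}

\begin{theorem}\label{existence}
Let $G$ be a proper Lie groupoid. There is an open set $M'\supset Z$ such that $G|_{M'}$ has a nested Cartan pair. In particular $M'$ meets all orbits, and $M'=M$ if the source map is proper.
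\end{theorem}

Multiplicative forms which detect the isotropy exist near each orbit, but they take values in unrelated representations. We add them up and then project to the top eigenspaces of one equivariant operator. The projections obtained in this way are automatically compatible.

\begin{proof}
A form $\eta\in\Omega^1(G;t^*E)$ with values in a representation $E$ is \emph{multiplicative} if $\eta(\xi\cdot\zeta)=\eta(\xi)+g\,\eta(\zeta)$ for $\xi\in T_gG$. Put $\mu=\eta|_A$. Then $\eta$ vanishes on $TM$, $\eta(\alpha\cdot0_g)=\mu(\alpha)$, and $g\,\mu(\fg_{s(g)})=\mu(\fg_{t(g)})$.

\smallskip
\emph{Step 1: local forms.} Let $V$ be a slice with group $K$ and saturation $U$. Then $s:B=t^{-1}(V)\to U$ is a principal $K$-bundle, on which $G|_U$ acts by $\gamma\mapsto\gamma g^{-1}$. Its adjoint bundle $E$ is a representation of $G|_U$, and the action identifies $s^*B$ with $t^*B$. If $\nabla$ is a principal connection on $B$, the difference $\eta=t^*\nabla-s^*\nabla$ is a multiplicative form with values in $E$. On $\fg_y$, the map $\mu$ is, up to sign, the differential of $K_y\to\mathrm{Aut}(B_y)$. It is injective, since $K_y$ acts freely on $B_y$.

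Choose such data $(U_i,E_i,\eta_i)$, invariant metrics on the $E_i$, and an invariant partition of unity $\chi_i$ with locally finite supports contained in the $U_i$. From now on
\[ E=\bigoplus_iE_i,\qquad \eta=(\chi_i\eta_i)_i,\qquad\mu=\eta|_A. \]
Near the orbit of $x$ we retain only the finitely many $i$ with $x\in\mathrm{supp}\,\chi_i$. On a saturated neighborhood, $E$ is then a representation and $\eta$ is a smooth multiplicative form. The operators $T$ and $\Pi$ below vanish on the summands where $\chi_i=0$, so they do not depend on which of these summands are retained. The map $\mu$ is injective on every $\fg_y$.

\smallskip
\emph{Step 2: an equivariant operator.} Choose a Riemannian metric on $M$, and give $A$ the metric $|\alpha|^2=|\rho\alpha|^2+|\mu\alpha|^2$. Then $0\leq\mu\mu^*\leq1$, and the eigenspace of $\mu\mu^*$ at $y$ for the eigenvalue $1$ is $\mu(\fg_y)$. Put
\[ T_y=\int_{t^{-1}(y)}g\,\mu\mu^*\,g^{-1}\,dg. \]
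The operator $T$ is smooth, self-adjoint and equivariant, and $0\leq T\leq1$. We have $\langle Te,e\rangle=|e|^2$ exactly when $g^{-1}e\in\mu(\fg_{s(g)})$ for almost all $g$. Hence
\begin{equation}\label{top}
\ker(T_y-1)=\mu(\fg_y).
\end{equation}

\emph{Step 3: spectral projections.} Given $x$, choose $c\in(0,1)$ larger than all eigenvalues of $T_x$ other than $1$. On a saturated neighborhood $N$ of $x$, the number $c$ is not an eigenvalue, and the spectral projection $\Pi$ for the interval $(c,1]$ is smooth, equivariant and of constant rank. By (\ref{top}), $\Pi\mu:A\to\mathrm{im}\,\Pi$ is onto along the orbit of $x$. The points of $Z\cap N$ where it is not onto form a closed subset of $Z\cap N$. Their image in $N/G$ is closed, because $Z\to X$ is proper. After shrinking $N$, we may thus assume that $\Pi\mu$ is onto on all of $Z\cap N$.

Choose a locally finite family $(N_\nu,c_\nu,\Pi_\nu)$ with these properties, and saturated open sets with $\overline{N''_\nu}\subset N'_\nu$ and $\overline{N'_\nu}\subset N_\nu$, such that the $N''_\nu$ cover $M$. Put $\mu_\nu=\Pi_\nu\mu$, and let
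\[ M'=\{y\in M:\ \mu_\nu\text{ maps }A_y\text{ onto }\mathrm{im}\,\Pi_\nu\text{ whenever }y\in\overline{N'_\nu}\}. \]
This set is open and contains $Z$.

\smallskip
\emph{Step 4: the connection.} We claim that $G|_{M'}$ has a connection with
\begin{equation}\label{adapted}
\mu_\nu\,\omega=\Pi_\nu\,\eta\quad\text{over }N'_\nu\cap M',\text{ for all }\nu.
\end{equation}
Let $\omega_0$ be any connection and let $y\in M'$. Among the indices with $y\in\overline{N'_\nu}$, choose $\nu$ with $c_\nu$ minimal. On a small neighborhood $O$ of $y$, the map $\mu_\nu$ has a smooth right inverse $\psi$. On $t^{-1}(O)$ put
\[ \omega=\omega_0+\psi\,\Pi_\nu(\eta-\mu\omega_0). \]
Since $\eta-\mu\omega_0$ vanishes on $\ker ds$ and on $TM$, this form satisfies the conditions for a connection. It satisfies (\ref{adapted}) for $\nu$. It then does so for every $\nu'$ such that $N'_{\nu'}$ meets $O$, because $\Pi_{\nu'}=\Pi_{\nu'}\Pi_\nu$. All these conditions are affine, so a partition of unity on $M'$, pulled back by $t$, proves the claim.

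\smallskip
\emph{Step 5: the subspaces.} Over $N'_\nu\cap M'$ let $C^\nu=\ker\mu_\nu$, a vector subbundle. By (\ref{top}), $\mu_\nu=\mu$ on $\ker\rho$, so $\rho$ is injective on $C^\nu$. By (\ref{adapted}), $\mu_\nu\omega$ is multiplicative. Comparing with (\ref{mult}), for $\zeta\in\ker\omega$ and for $\zeta\in\ker ds$, gives $\mu_\nu R=0$ and $\mu_\nu\lambda_g=g\mu_\nu$. Thus $C^\nu$ is $\lambda$-invariant and contains the values of $R$. On overlaps, $C^\nu\subset C^{\nu'}$ if $c_\nu\leq c_{\nu'}$.

Define $C_y$ to be the largest of the $C^\nu_y$ with $y\in N''_\nu$. Then $(\sigma,C)$ is a Cartan pair. Near the orbit of $x$, the bundles $C^\nu$ with $x\in\overline{N''_\nu}$ show that it is nested.
\end{proof}

\section{The Cartan model for general proper groupoids}

\subsection{The statements}

\begin{theorem}\label{main}
Let $(\sigma,C)$ be a Cartan pair on a proper Lie groupoid $G$.
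\begin{enumerate}
\item The map $\cw:\Wb\to\cA(G_\bullet)$ is a filtered quasi-isomorphism if and only if the pair is tame.
\item If the pair is tame, the inclusion $\gr\,\Wb\subset\Inv$ is a quasi-isomorphism. If the pair is nested, it is an equality.
\end{enumerate}
In particular, for a tame pair, the spectral sequence of $\Wb$ is Bott's from $E_1$ on, $H(\Wb)\cong H(BG)$ as algebras, and
\[ H^p(\Omega^q(G_\bullet))\cong H^{p-q}\big(\Gamma(S^q\Ad^*)_{\mathrm{inv}}\big). \]
\end{theorem}

For a nested pair, a splitting of the weight filtration thus presents the model as $\Gamma(\Lambda T^*M\otimes SA^*)_{\mathrm{inv}}$, with a differential equal to $\partial$ plus terms which do not raise the polynomial degree. Together with Theorem \ref{existence}, we obtain:

\begin{corollary}\label{all}
For every proper Lie groupoid $G$, the Weil algebra $W(A)$ contains a differential graded subalgebra which is joined to $\cA(G_\bullet)$ by filtered quasi-isomorphisms of commutative algebras.
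\end{corollary}

The local part of the proof also determines the second page, which has the form one expects from the Leray spectral sequence of $BG\to X$.

\begin{theorem}\label{Etwo}
Let $G$ be proper. There are sheaves $\mathcal I^p$ on $X$, with stalks $S^p(\fg_x^*)^{K_x}$, such that Bott's spectral sequence has $E_2^{pq}\cong H^{q-p}(X;\mathcal I^p)$. In particular, $d_r=0$ if $r\geq2$ and $2r-1>\dim X$.
\end{theorem}

\subsection{The proofs}

We begin with the classical case. The argument is Cartan's (see \cite{GS}); we include it because we need the filtered statement.

\begin{proposition}\label{classical}
Let a compact Lie group $K$ act on a manifold $V$. For the pair of Example \ref{action}, $\cw$ is a filtered quasi-isomorphism.
\end{proposition}

\begin{proof}
Let $\cA=\cA(K^{\bullet+1}\times V)$, where the face maps omit one of the entries $h_i$ of $(h_0,\dots,h_n,y)$. The quotient by the diagonal left action of $K$ is the nerve of $K\ltimes V$, with vertices $h_i^{-1}y$ and arrows $h_{i-1}^{-1}h_i$. So the target of $\cw$ is $(\cA_{\mathrm{hor}})^K$, the algebra of horizontal invariant elements. The gauge transform of (\ref{universal}) by $h_0$ is the principal connection $\vartheta=\sum t_i\,dh_i\,h_i^{-1}$, with base map $y$. Therefore $\gr\,\cw$ substitutes $d_\Delta\vartheta$ for $u$ and $dy-\rho\vartheta$ for $dy$ in an element of $\Omega_K(V)$.

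Give $S\fk^*\otimes\cA$ the differential $d_\Delta-\sum u^j\iota_j$, where the $\iota_j$ are the contractions with the generators of the action, and $u^j$ has bidegree $(1,1)$. The differential of $\vartheta$ is $v=d_\Delta\vartheta-u$, and $d_\Delta\vartheta$ is horizontal. Hence
\[ S\fk^*\otimes\cA=\cA_{\mathrm{hor}}\otimes\Lambda(\vartheta^j)\otimes S(v^j) \]
as differential algebras. The map $\varepsilon$ which sets $\vartheta=v=0$ is an equivariant homotopy equivalence, by the Koszul contraction. Now $\gr\,\cw$ is the composite
\[ \Omega_K(V)\stackrel{y^*}{\longrightarrow}(S\fk^*\otimes\cA)^K\stackrel{\varepsilon}{\longrightarrow}(\cA_{\mathrm{hor}})^K, \]
and it remains to treat $y^*$. Filter by the degree in $u$, which is bounded for fixed $q$. It then suffices that $\Omega^l(V)\to(\cA^{\bullet,l},d_\Delta)$ be an equivariant homotopy equivalence for each $l$. By the naturality in Dupont's theorem, we may replace the target by $\Omega^l(K^{\bullet+1}\times V)$. Inserting a fixed element as $h_0$ contracts the augmented complex, and averaging over that element makes the contraction equivariant.
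\end{proof}

Next we compare a tame pair with the standard pair on a slice. We write $\Wb(U)$ and $\Inv(U)$ for the complexes attached to $G|_U$.

\begin{proposition}\label{local}
Let the pair be tame, and let $U$ be the saturation of a sufficiently small slice $V$ at $x$. Then $\cw:\Wb(U)\to\cA((G|_U)_\bullet)$ is a filtered quasi-isomorphism, and $\gr\,\Wb(U)\subset\Inv(U)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Put $K=K_x$, so that $G|_V=K\ltimes V$ and $V\times\fk\subset A|_V$. By Lemma \ref{restrict} we may work in $W(A|_V)$, where gauge transformations are given by maps $k:P\to K$. Let $\mathcal W$ be the basic algebra of Example \ref{action}.

\smallskip
\emph{Step 1: from $\fk$-valued fields to $A$-valued fields.} For $k\in K$ and $v\in T_yV$, let $\beta_k(v)=\omega(0_k,v)\in A_{ky}$. Then $\omega(\xi k,v)=\xi+\beta_k(v)$ for $\xi\in\fk$. Since $0_{(k,y)}\cdot\xi^{-1}=(-k\xi,\rho\xi)$, we get $\lambda_k\xi=\Ad_k\xi-\beta_k(\rho\xi)$. For a $\fk$-valued field $\alpha$ this gives
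\[ k\cdot\alpha=k\star\alpha+\beta_k\tau(\alpha). \]
By (\ref{mult}), $\beta_{kh}(v)\equiv\beta_k(hv)+\lambda_k\beta_h(v)$. Define a smooth bundle map $b:TV\to A|_V$ by $b(v)=\int_K\beta_h(h^{-1}v)\,dh$. Then
\[ b(kv)=\int_K\beta_{kh}(h^{-1}v)\,dh\equiv\beta_k(v)+\lambda_kb(v). \]
Here we integrate a congruence modulo the single subspace $C_{ky}$, so the jumps of $C$ cause no difficulty. Define an affine substitution by
\[ I(\alpha)=\alpha+b\,\tau(\alpha)=\ell\alpha+b\,df,\qquad\text{where }\ell\xi=\xi-b\rho\xi. \]
Since $\tau(k\star\alpha)=k\tau(\alpha)$, the formulas above give
\begin{equation}\label{I}
k\cdot I(\alpha)\equiv I(k\star\alpha),\qquad\text{and hence}\qquad\lambda_k\ell\equiv\ell\,\Ad_k.
\end{equation}

\emph{Step 2: a retraction.} At $x$, the map $\ell$ is the inclusion of $\fk=\fg_x$. By tameness there is a smooth bundle map $\pi_0:A|_V\to V\times\fk$ which kills $C$, with $\pi_0\ell=\id$ at $x$. Take $V$ so small that $\pi_0\ell$ is invertible, and replace $\pi_0$ by $(\pi_0\ell)^{-1}\pi_0$. By (\ref{structure}) and (\ref{I}), the average $\pi=\int_K\Ad_h^{-1}\pi_0\lambda_h\,dh$ satisfies
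\[ \pi(C)=0,\qquad\pi\ell=\id,\qquad\pi\lambda_k=\Ad_k\pi. \]
Put $J(a)=\pi(a-b\,df)$. It is the unique $\fk$-valued field over $f$ with $\pi(a-IJ(a))=0$. In particular $JI=\id$. If $a'\equiv k\cdot a$, then (\ref{I}) gives $\pi\big(a'-I(k\star Ja)\big)=\pi\lambda_k(a-IJa)=0$. Thus
\begin{equation}\label{J}
J(a')=k\star J(a),\qquad a'-IJ(a')\equiv\lambda_k(a-IJ(a)).
\end{equation}
It follows that $I^*$ and $J^*$ preserve basic elements and invariant elements, and $I^*J^*=\id$.

\smallskip
\emph{Step 3: the homotopy.} Regard $a_r=(1-r)a+r\,IJ(a)$ as a field on $\R\times P$. It comes from an affine substitution with parameter $r$, which sends $w\in W(A|_V)$ to an element $w_0(r)+dr\,w_1(r)$. Let $Hw=\int_0^1w_1(r)\,dr$. Then
\[ dH+Hd=J^*I^*-\id, \]
and $a^*Hw$ is the integral of $a_r^*w$ over $[0,1]$. The operator $H$ lowers the weight, since $dr$ arises only from the generators $u^j$. If $a'\equiv k\cdot a$, then $a'_r\equiv k\cdot a_r$ by (\ref{J}). So $H$ preserves basic elements.

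On symbols, write locally $IJ(a)-a=\sum_m dz_m\otimes v_m$, with $z_m$ coordinates on $P$, and put $e_r=(1-r)e+r\,\ell\pi e$. Then
\[ (H\phi)(a,e)=\int_0^1\sum_m dz_m\wedge\frac{d}{d\epsilon}\Big|_{\epsilon=0}\phi(a_r,e_r+\epsilon v_m)\,dr. \]
If $a'\equiv k\cdot a$ and $e'\equiv\lambda_ke$, then $e'_r\equiv\lambda_ke_r$ and $v'_m\equiv\lambda_kv_m$. So $H$ preserves invariant elements as well.

Hence $I^*:\Wb(U)\to\mathcal W$ is a filtered homotopy equivalence, and $I^*:\Inv(U)\to\Omega_K(V)$ is a homotopy equivalence. Since $\gr\,\mathcal W=\Omega_K(V)$, the second assertion follows.

\smallskip
\emph{Step 4: the two Chern-Weil maps.} On $\R\times\Delta^n\times(K\ltimes V)_n$ consider the fields
\[ \sum_{i=0}^nt_i\,(g_1\cdots g_i)\cdot(r\,b\,dx_i). \]
As for (\ref{universal}), the pull-backs of a basic element $w$ are compatible with the faces. At $r=0$ we get the restriction of $\cw(w)$ to $K\ltimes V$. At $r=1$ we get $\cw(I^*w)$, by (\ref{I}) and $I(0)=b\,df$. The total degree in $dr$ and the $dt_i$ is at most the weight of $w$. So integration over $r\in[0,1]$ is a filtered homotopy between these two maps. The first assertion now follows from Step 3, Proposition \ref{classical} and (\ref{morita}).
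\end{proof}

\begin{lemma}\label{onto}
If the pair is nested and $U$ is as above, then $\gr\,\Wb(U)=\Inv(U)$.
\end{lemma}

\begin{proof}
Let $C^1\subset\dots\subset C^n$ be as in the definition. The map $b$ depends only on $\sigma$, so (\ref{I}) holds modulo $C^1$. In Step 2 we can choose $\pi$ to kill $C^n$. Then $E'=\ker\pi/C^1$ is a $K$-equivariant vector bundle over the ball $V$, with the invariant flag $C^\nu/C^1$. Choose an invariant linear connection preserving the flag. Radial parallel transport identifies $E'$ equivariantly with $V\times E'_x$ and makes the flag constant.

Modulo $C^1$, a field $a$ amounts to the $\fk$-valued field $\alpha=J(a)$ together with the $E'_x$-valued form $a^\flat=a-IJ(a)$. By (\ref{J}), gauge transformations act by $(k\star\alpha,ka^\flat)$. Likewise, a section $e$ amounts to $\pi e$ and $e^\flat=e-\ell\pi e$.

Let $\phi$ be invariant and homogeneous. Gauging $\alpha$ away at a point, as in Lemma \ref{symbol}, shows that $\phi$ is a $K$-invariant polynomial in $\tau(\alpha)$, $a^\flat$, $\pi e$ and $e^\flat$, with coefficients in $C^\infty(V)$. Substitute
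\[ \pi e\mapsto F(\alpha),\qquad e^\flat\mapsto da^\flat-\alpha\wedge a^\flat. \]
Both expressions transform linearly. We obtain an element $w$ with symbol $\phi$ which is basic for $(\sigma,C^1)$.

It remains to check that $(a+c)^*w=a^*w$ when $c$ takes values in $C$. Adding $c$ fixes $\alpha$ and replaces $a^\flat$ by $a^\flat+c$. The function $\dim C_{f(z)}$ is bounded and lower semicontinuous, so it is locally constant on a dense open subset of $P$. Near a point of that subset, $f^*C=f^*C^\nu$ for a fixed $\nu$. There $\phi$ involves $a^\flat$ and $e^\flat$ only modulo the constant $K$-invariant subspace $C^\nu/C^1$, in which $c$ and $dc-\alpha\wedge c$ take their values. So the identity holds on a dense set, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the pair is tame. We localize on the orbit space, as is done for basic forms in \cite{PPT}. As functions of the saturated open set $U$, the steps of the weight filtrations of $\Wb(U)$ and $\cA((G|_U)_\bullet)$ are sheaves of $C^\infty_X$-modules. So is $\Inv(U)$, and by (P1) so are the graded quotients. The differential of a function has weight zero, so $\partial$ is $C^\infty_X$-linear. By Proposition \ref{local}, the maps
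\[ \Inv\longleftarrow\gr\,\Wb\longrightarrow\gr\,\cA \]
are quasi-isomorphisms on stalks. By (P1), they are quasi-isomorphisms on global sections. In the nested case the left hand map is an isomorphism, by Lemma \ref{onto}.

Conversely, suppose that $\cw$ is a filtered quasi-isomorphism. Fix $x$ and put $K=K_x$. We claim:
\begin{equation}\label{extend}
\text{every }Q\in S^p(\fk^*)^K\text{ is the restriction of some }\phi\in\Inv^{p,p}\subset\Gamma(S^pA^*).
\end{equation}
For a slice $V$ at $x$, the polynomial $Q$ is a $\partial$-cocycle of $\Omega_K(V)$. By (\ref{morita}), its Chern-Weil image comes from a class in $E_1^{pp}$ of $G|_U$. Multiplying by an invariant function, supported in $U$ and equal to $1$ at $x$, we get a class for $G$ whose restriction to the subgroup $K$ is the Chern-Weil class of $Q$. By hypothesis, this class is represented by $\gr\,\cw(\phi)$ for some $\phi\in\gr^{p,p}\Wb\subset\Inv^{p,p}$.

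On $K$, the form $\omega$ is the Maurer-Cartan form, and $\lambda$ acts on $\fk$ by $\Ad$. So the restriction of $\gr\,\cw(\phi)$ to $K$ is the Chern-Weil image of the invariant polynomial $\phi|_\fk$. Proposition \ref{classical}, applied to a point, gives $\phi|_\fk=Q$. This proves (\ref{extend}).

Now take $p=2$ and let $Q$ be an invariant inner product. The sections $\phi(\alpha,\cdot)$, $\alpha\in\Gamma(A)$, annihilate $C$, and their restrictions exhaust $\fk^*$. So the pair is tame.
\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
Take $M'$ and a pair on $G'=G|_{M'}$ as in Theorem \ref{existence}. By Theorem \ref{main} and (\ref{morita}), the maps $\Wb\to\cA(G'_\bullet)\leftarrow\cA(G_\bullet)$ are filtered quasi-isomorphisms. It remains to embed $\Wb\subset W(A|_{M'})$ in $W(A)$.

Choose an open cover $O_j$ of $M$, with sections $\gamma_j:O_j\to t^{-1}(M')$ of $s$, where $O_0=M'$ and $\gamma_0$ is the unit. Choose a subordinate partition of unity $\chi_j$ with $\chi_0=1$ near $Z$. Let $\Phi_j$ be any affine substitution from $A|_{O_j}$ to $A|_{M'}$ over $t\circ\gamma_j$, with $\Phi_0=\id$. Over $O_i$ put
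\[ \Psi_i(a)=\sum_j\chi_j\;(\gamma_i\gamma_j^{-1})\cdot\Phi_j(a). \]
By (\ref{gauge}), $\Psi_i(a)\equiv(\gamma_i\gamma_l^{-1})\cdot\Psi_l(a)$ on overlaps. So for basic $w$ the elements $\Psi_i^*w$ glue, and we get a filtered map of differential algebras $\Wb\to W(A)$. It does not change $w$ on a neighborhood of $Z$, which is a transversal meeting all orbits. By Lemma \ref{restrict}, it is a filtered isomorphism onto its image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Etwo}]
By (P1), $\mathcal E^{pq}(U)=H^p(\Omega^q((G|_U)_\bullet))$ is a sheaf of $C^\infty_X$-modules, hence fine. Let $U$ be the saturation of a slice. By Proposition \ref{classical} and (\ref{morita}), $\mathcal E(U)$ is the $\partial$-cohomology of $\Omega_K(V)$. It vanishes for $q<p$, and $d_1$ is induced by the de Rham differential of $V$. Since the action is linear, the radial homotopy of the Poincar\'e lemma is equivariant and anticommutes with $\partial$. So the $d_1$-cohomology of $\mathcal E^{p\bullet}(U)$ is $S^p(\fk^*)^K$, concentrated in $q=p$.

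Thus $\mathcal E^{p,p+\bullet}$ is a fine resolution of $\mathcal I^p=\ker(d_1|\mathcal E^{pp})$, which gives the formula. Finally, $d_r$ maps $E_r^{pq}$ to $E_r^{p-r+1,q+r}$, so it raises $q-p$ by $2r-1$, and sheaf cohomology vanishes above the covering dimension of $X$.
\end{proof}

\subsection{Examples}

\begin{example}\label{gerbe} {\bf (Gerbes)}
Let $G$ be a central $S^1$-extension of the \v Cech groupoid of an open cover of a manifold $X$. It is proper and regular. Choose a connection $\omega$ and a curving $B\in\Omega^2(M)$ for this gerbe \cite{BX}. Then $\omega$ is a Cartan connection, $d\omega=t^*B-s^*B$, and $dB$ descends to a $3$-form $\Theta$ on $X$ representing a nonzero multiple of the real Dixmier-Douady class. The element $v=u-B$ is basic, and Lemma \ref{symbol} gives
\[ \Wb=\Omega(X)[v],\qquad dv=-\Theta. \]
For $X=S^3$ and $[\Theta]\neq0$, the cohomology is $\R$ in degree zero, whereas $E_2=H(S^3)[u]$. So $d_2\neq0$, and the bound in Theorem \ref{Etwo} is sharp for $r=2$.

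In particular, $(E_1,d_1)$ need not compute $H(BG)$ even in the regular case. The statement to that effect in \cite[Theorem 3.1]{KT}, as formulated there, needs a hypothesis excluding this example. One can check this without the model. Over the two hemispheres the gerbe is trivial, and on the overlap $S^2\times BS^1$ the two generators of $H^2(BS^1)$ differ by a nonzero class in $H^2(S^2)$. The Mayer-Vietoris sequence then gives $H^2(BG)=0$.
\end{example}

\begin{example}\label{neither} {\bf (Neither regular nor Cartan)}
Over the open Weyl chamber $\mathfrak c$, the stack $[\mathfrak{su}(3)/SU(3)]$ is $\mathfrak c\times BT$, with $T$ a $2$-torus. Remove two discs from $\mathfrak c$ and attach a cylinder. Glue in $BT$ over it, using the identity of $T$ at one end and the automorphism $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ at the other. The resulting stack is locally a quotient by a compact group and has Hausdorff orbit space. Any Lie groupoid $G$ presenting it is proper and not regular.

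In a representation of $G$, the weights of $T$ form a finite set invariant under a hyperbolic matrix, so they are zero. (For this monodromy obstruction, see \cite{Tr}.) Hence $T$, and therefore $SU(3)$, acts trivially on the fiber over the origin. A Cartan connection would make $A$ a representation whose fiber there contains $\mathfrak{su}(3)$. So none exists. The same argument, applied to $A/C$, excludes tame pairs with $C$ of constant rank.
\end{example}

\begin{example}\label{shrink} {\bf (The restriction to $M'$ is needed)}
Let $M=(\mathbb C\times\R)\sqcup((0,\infty)\times S^2)$, and map it to $\mathbb C$ by the first coordinate. The pull-back $G$ of $S^1\ltimes\mathbb C$ is a proper Lie groupoid, and $A$ restricts to $TS^2$ on each $\{r\}\times S^2$. Suppose that $G$ had a tame pair. By Theorem \ref{main} and (\ref{extend}) with $p=1$, there would be an invariant section of $A^*$ which is nonzero at $(0,0)$. The set where it is nonzero is open and saturated, so it contains $\{r\}\times S^2$ for small $r$. This is impossible, since every $1$-form on $S^2$ has a zero.
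\end{example}

\end{document}
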